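# An elementary proof of the finiteness theorem for CAT(0) lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavallucci and Sambusetti proved that only finitely many groups act discretely and nonsingularly, with bounded quotient diameter, on uniformly packed, geodesically complete CAT(0) spaces. We give a short proof that uses only basic CAT(0) geometry. The structure theory of approximate groups is replaced by a directly proved commutator inequality, and all constants become explicit.

## 1. Introduction

Balls are closed unless stated otherwise. A set is *$\rho$-separated* if its distinct points are at distance greater than $\rho$. A space is *$(P_0,r_0)$-packed* if every $2r_0$-separated subset of a ball of radius $3r_0$ has at most $P_0$ points.

A group $\Gamma$ of isometries of a proper space $X$ is *discrete* if all the sets $\{g: d(x,gx)\le T\}$ are finite. It is *nonsingular* if some point has trivial stabilizer. Its *codiameter* is $\operatorname{diam}(\Gamma\backslash X)$.

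**Theorem A.** *Given $P_0,r_0,D_0>0$, there is an explicit integer $\ell$ with the following property. Let $X$ be a proper, geodesically complete, $(P_0,r_0)$-packed CAT(0) space. Let $\Gamma$ be a discrete, nonsingular group of isometries of $X$ with codiameter at most $D_0$. Then $\Gamma$ has a presentation with at most $\ell$ generators and with all relations of the form $ab=c$.*

*In particular, as $X$ and $\Gamma$ vary, only finitely many isomorphism types of groups occur.*

### Previous work

The finiteness statement is the main theorem of Cavallucci and Sambusetti [CS1]. It extends a result for nonpositively curved manifolds, stated by Gromov and proved by Buyalo, and a result of Fukaya for negatively curved orbifolds. See the introduction of [CS1] for this history.

The proof in [CS1] is the only one I know; [C] adapts its method to totally disconnected groups. It uses:

- the generalized Margulis lemma of Breuillard, Green and Tao [BGT], which rests on their structure theorem for approximate groups;
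- the structure theorem for thin actions [CS2];
- the Caprace–Monod theory of isometry groups of CAT(0) spaces, including [CM];
- Bieberbach's theorem.

As noted in [CS1], the first ingredient prevents the bounds from being explicit.

### What is new

We use none of these four results, and no lemma of [CS1].

The main new step is an inequality $\|[g,h]\|\le K\|g\|\|h\|$ for small elements of a discrete group, where $\|\cdot\|$ is the maximal displacement on a well-chosen ball (Section 3). It shows that small elements generate a nilpotent group. Having nilpotency, rather than virtual nilpotency, removes the need for crystallographic groups. A maximum principle replaces the theory of thin actions, and a single induction on rank finishes the proof.

The explicit bound in Theorem A is also new. As a by-product we obtain an explicit Margulis constant for these spaces (Section 6).

### Borrowed ideas

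The plan of finding a commensurated abelian subgroup and stretching the corresponding Euclidean factor comes from [CS1], which builds on work of Buyalo and of Caprace and Monod. The double convolution in Proposition 5 is Gleason's device from the solution of Hilbert's fifth problem; see [G], [T], [BGT]. Lemma 1(a) is a form of the packing estimate in [CS3]. Lemma 2 is the coset count from the classical proof of the Margulis lemma. Moving a point so as to lengthen the shortest elements, as in Lemma 7, goes back to Kazhdan and Margulis. All these steps are proved below.

## 2. Preliminaries

Rescale so that $r_0=1$, and keep the name $D_0$ for the rescaled codiameter bound. Fix an integer $P\ge\max(2,P_0)$. Throughout, $X$ is a proper, geodesically complete, $(P,1)$-packed CAT(0) space.

### Standard facts

These are the only geometric results we quote.

**(F1) Convexity** [BH, II.2.2, II.2.5, II.2.8]. For constant-speed geodesics $c,c'$, the function $t\mapsto d(c(t),c'(t))$ is convex. In particular, displacement functions $x\mapsto d(x,gx)$ are convex. The distance to a closed convex set is convex. An isometry group of a complete CAT(0) space with a finite orbit has a fixed point.

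**(F2) Barycenters** [S, Propositions 4.3, 4.4, 6.1]. For a finitely supported probability measure $m$ on $X$, the function $\Phi_m(w)=\sum_x m(x)d(w,x)^2$ has a unique minimizer $b$. It lies in every ball containing the support of $m$, and $\Phi_m(w)\ge\Phi_m(b)+d(w,b)^2$ for all $w$.

**(F3) Flat tori** [BH, II.7.1, II.7.8]. Every nilpotent subgroup $N$ of a discrete cocompact isometry group of $X$ has a finite-index subgroup $A\cong\mathbb Z^k$. The group $A$ preserves a $k$-flat and acts on it as a lattice of translations.

**(F4) Parallel sets** [KL, §2.3.3], [BH, I.5.3(4)]. The union of the $k$-flats at finite Hausdorff distance from a given $k$-flat is closed and convex. It splits isometrically as $Y\times\mathbb R^k$, and these flats are the slices $\{y\}\times\mathbb R^k$. An isometry that permutes the slices is a product of isometries of the factors.

**(F5) Presentations** [BH, I.8.10, applied to an open ball of radius $3D/2$]. If $\Gamma$ has codiameter at most $D$, where $D>0$, then for any $x\in X$ the set $S=\{g:d(x,gx)<3D\}$ generates $\Gamma$. The relations $ab=c$ that hold among elements of $S$ give a presentation.

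We call the integer $k$ in (F3) the *rank* of $N$. A subgroup of $N$ has rank at most $k$, with equality exactly when it has finite index. Also $k\le P$, because the points $3e_1,\dots,3e_k$ of a $k$-flat are $2$-separated.

### Notation

Fix $o\in X$ and write $B_t=B(o,t)$. For an isometry $g$ and $t\ge 0$, put
$$\|g\|_t=\max_{x\in B_t}d(x,gx).$$
Then
$$\|g^{-1}\|_t=\|g\|_t,\qquad \|gh\|_t\le\|g\|_t+\|h\|_t,\qquad \|g^{-1}h\|_t=\max_{x\in B_t}d(gx,hx).$$

The nondecreasing function $t\mapsto\|g\|_t$ is **convex**. Indeed, by geodesic completeness it is the supremum of the convex functions $d(c(t),gc(t))$, where $c$ ranges over the rays from $o$ with constant speed in $[0,1]$.

For an isometry group $\Gamma$ and $\eta>0$, put
$$\Gamma_\eta=\langle\, g\in\Gamma:\|g\|_1\le\eta\,\rangle .$$

### Three lemmas

For $T\ge1$, $D\ge0$ and $0<\eta\le1$, define
$$M(T,\eta)=q^q\quad\text{with } q=P^{\lceil 32T/\eta\rceil},\qquad\qquad \delta(D,\eta)=\frac1{M(2D+1,\eta)}.$$
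Note that $\delta(D,\eta)\le\eta$.

**Lemma 1.**

(a) *For $0<\rho\le4$, a $\rho$-separated subset of a ball of radius $T$ has at most $P^{\lceil4T/\rho\rceil}$ points.*

(b) *Any list of more than $M(T,\eta)$ isometries, each moving $o$ by at most $T$, has two entries $g,h$ with $\|g^{-1}h\|_T\le\eta$.*

*Proof.* (a) Taking a maximal $2$-separated subset shows that every ball of radius $3$ is covered by $P$ balls of radius $2$. Since $X$ is geodesic, for $t\ge2$ every ball of radius $t+1$ is covered by $P$ balls of radius $t$. So a ball of radius $T$ is covered by $P^{\lceil T\rceil}$ balls of radius $2$. This proves the case $\rho=4$.

For smaller $\rho$, prolong the geodesics from the center to the given points by the factor $4/\rho$. By convexity the new endpoints are $4$-separated, and they lie in a ball of radius $4T/\rho$.

(b) Choose maximal $\eta/4$-separated sets $E\subset B_T$ and $E'\subset B_{2T}$. By (a), each has at most $q$ points. To each isometry $g$ in the list assign a map $E\to E'$ that is pointwise within $\eta/4$ of $g$. Two entries $g,h$ receive the same map. Then $d(gx,hx)\le\eta/2$ on $E$, so $d(gx,hx)\le\eta$ on $B_T$. ∎

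**Lemma 2.** *Let $x\in B_D$, and let $H\le\Gamma$ be generated by elements moving $x$ by at most $\delta(D,\eta)$. Then $H\cap\Gamma_\eta$ has finite index in $H$.*

*Proof.* Put $M=M(2D+1,\eta)$ and suppose the index exceeds $M$. The Schreier graph of $H/(H\cap\Gamma_\eta)$ is connected, so there are $M+1$ distinct cosets represented by words of length at most $M$. These words move $x$ by at most $1$, hence move $o$ by at most $2D+1$. By Lemma 1(b), two of them satisfy $\|g^{-1}h\|_1\le\eta$. They then represent the same coset, a contradiction. ∎

**Lemma 3.** *Let $C\subset X$ be closed and convex. If every point of $B(x,a)$ is within distance $a$ of $C$, then $x\in C$.*

*Proof.* Suppose not, and let $p$ be the point of $C$ nearest to $x$. Prolong $[p,x]$ by length $a$ to a point $z$. The convex function $d(\cdot,C)$ equals $0$ at $p$ and $d(p,x)$ at $x$. Hence $d(z,C)\ge d(p,z)>a$, a contradiction. ∎

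## 3. Small isometries generate a nilpotent group

Define the following constants, which depend only on $P$:
$$n=M\!\left(2,\tfrac1{10}\right),\qquad r=\frac1{10(n+1)},\qquad L=\frac{4M(1,r/2)}{r},\qquad K=8L^2,\qquad \varepsilon=\frac1{2K}.$$
They satisfy $\varepsilon\le r\le1/20$.

An isometry of $X$ can be the identity on one ball and act nontrivially just outside it, as happens in trees. We first find a radius at which smallness extends to a slightly larger ball.

**Lemma 4.** *There is $R\in[0,1-10r]$ such that, for every isometry $g$,*
$$\|g\|_R\le r\quad\Longrightarrow\quad\|g\|_{R+10r}\le4r .$$

*Proof.* Put $R_i=10ri$, so that $R_{n+1}=1$. If none of $R_0,\dots,R_n$ works, there are isometries $g_0,\dots,g_n$ with $\|g_i\|_{R_i}\le r$ and $\|g_i\|_{R_{i+1}}>4r$.

For $i<j$ we have $\|g_j\|_{R_{i+1}}\le r$, so $u=g_i^{-1}g_j$ satisfies
$$\|u\|_{R_i}\le2r,\qquad \|u\|_{R_{i+1}}>3r .$$
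The convex function $t\mapsto\|u\|_t$ therefore has slope greater than $1/10$ beyond $R_{i+1}$, and in particular on $[1,2]$. Thus $\|g_i^{-1}g_j\|_2>1/10$ for all $i<j$. This contradicts Lemma 1(b). ∎

Fix such an $R$ and write $\|g\|_*=\|g\|_{R+2r}$. Note that $\|g\|_R\le\|g\|_*\le\|g\|_1$.

**Proposition 5.** *Let $\Gamma$ be a discrete group of isometries of $X$. If $g,h\in\Gamma$ satisfy $\|g\|_*,\|h\|_*\le r$, then $c=[g,h]=g^{-1}h^{-1}gh$ satisfies*
$$\|c\|_*\le K\,\|g\|_*\|h\|_* .$$

*Proof.* We construct a probability measure on $\Gamma$ that $c$ hardly changes, and then take barycenters. Regard finitely supported measures on $\Gamma$ as elements of the group ring $\mathbb R[\Gamma]$, and write $|\cdot|$ for the $\ell^1$ norm.

*Step 1: a bump function.* Put
$$f(\gamma)=\max(0,\,r-\|\gamma\|_R),\qquad Z=\sum_{\gamma\in\Gamma} f(\gamma),\qquad \mu=\frac1Z\sum_{\gamma\in\Gamma} f(\gamma)\,\gamma .$$
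The support $U$ of $f$ is finite, since $\Gamma$ is discrete. Let $V=\{\gamma\in\Gamma:\|\gamma\|_R\le r/2\}$, so that $Z\ge\frac r2\,\#V$.

Take a maximal subset of $U$ whose distinct elements satisfy $\gamma^{-1}\gamma'\notin V$. By Lemma 1(b) it has at most $M(1,r/2)$ elements, and the corresponding translates $\gamma V$ cover $U$. Hence $\#U\le M(1,r/2)\,\#V$, which gives $2\,\#U/Z\le L$.

For $a\in\Gamma$, the difference $f(a^{-1}\gamma)-f(\gamma)$ has absolute value at most $\|a\|_R$, and it vanishes outside $U\cup aU$. Therefore
$$|(a-1)\mu|\le L\|a\|_R\qquad\text{for all }a\in\Gamma. \tag{1}$$

*Step 2: the convolution square.* If $\gamma$ lies in the support of $(h-1)\mu$, then $d(o,\gamma o)\le2r$. So $\gamma B_R\subset B_{R+2r}$, and $\|\gamma^{-1}g\gamma\|_R\le\|g\|_*$. By (1),
$$|(g-1)\gamma\mu|=|(\gamma^{-1}g\gamma-1)\mu|\le L\|g\|_* .$$
Expand $(h-1)\mu$ as a linear combination of such $\gamma$ and use (1) again. This gives
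$$|(g-1)(h-1)\mu^2|\le L\|g\|_*\,|(h-1)\mu|\le L^2\|g\|_*\|h\|_* .$$
The same bound holds with $g$ and $h$ exchanged. Since
$$hg(c-1)=gh-hg=(g-1)(h-1)-(h-1)(g-1),$$
we obtain
$$|(c-1)\mu^2|\le2L^2\|g\|_*\|h\|_* . \tag{2}$$

*Step 3: barycenters.* Let $z\in B_{R+10r}$. Let $m$ and $m'$ be the images of the probability measures $\mu^2$ and $c\mu^2$ under the map $\gamma\mapsto\gamma z$. If $b$ is the barycenter of $m$, then $cb$ is the barycenter of $m'$.

By Lemma 4, a product $\gamma$ of two elements of $U$ satisfies $\|\gamma\|_{R+10r}\le8r$. So $m$ is supported in $B(z,8r)$, and
$$d(z,b)\le 8r.$$
Since $d(o,co)\le4r$, both measures and both barycenters lie in $B_{1+12r}\subset B_2$. Adding the inequalities (F2) for $m$ and $m'$ gives
$$2\,d(b,cb)^2\le\sum_x\bigl(m(x)-m'(x)\bigr)\bigl(d(cb,x)^2-d(b,x)^2\bigr)\le 8\,d(b,cb)\,|m-m'| .$$
As $|m-m'|\le|(c-1)\mu^2|$, inequality (2) yields $d(b,cb)\le K\|g\|_*\|h\|_*$.

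Thus every $z\in B_{R+10r}$ is within $8r$ of the closed convex set
$$C=\{w\in X: d(w,cw)\le K\|g\|_*\|h\|_*\}.$$
By Lemma 3, $C$ contains $B_{R+2r}$. This is the required inequality. ∎

**Corollary 6.** *If $\Gamma$ is discrete and $o$ has trivial stabilizer, then $\Gamma_\varepsilon$ is nilpotent.*

*Proof.* Let $g_0,\dots,g_j\in\Gamma$ satisfy $\|g_i\|_1\le\varepsilon$. By Proposition 5 and induction,
$$\bigl\|[\dots[[g_0,g_1],g_2],\dots,g_j]\bigr\|_*\le2^{-j}\varepsilon .$$
The displacements of $o$ by nontrivial elements of $\Gamma$ are bounded away from $0$. So for some $j$ all these commutators are trivial. They normally generate a term of the lower central series of $\Gamma_\varepsilon$, which is therefore trivial. ∎

## 4. Rank zero, and how to lower the rank

Call an isometric action of $\Gamma$ on $X$ *admissible* if it is discrete and cocompact and $o$ has trivial stabilizer. For such an action and $\eta\le\varepsilon$, the group $\Gamma_\eta$ is nilpotent by Corollary 6. So it has a rank, which is at most $P$.

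**Lemma 7.** *Suppose an admissible action has codiameter at most $D$, and $\Gamma_\eta$ is finite for some $\eta\le\varepsilon$. Then there is a point $x$ with $d(x,gx)>\delta(D,\eta)$ for all $g\ne1$.*

*Proof.* We may assume $\Gamma\ne1$. The function $\sigma(x)=\min_{g\ne1}d(x,gx)$ is continuous and $\Gamma$-invariant, and $\sigma(o)>0$. So it attains a positive global maximum at some $x\in B_D$.

Suppose $\sigma(x)\le\delta(D,\eta)$. By Lemma 2, the set $S=\{g:d(x,gx)=\sigma(x)\}$ generates a finite group. This group fixes a point $p$, and $p\ne x$. Prolong $[p,x]$ slightly beyond $x$, to a point $x'$.

For $g\in S$, convexity gives $d(x',gx')>\sigma(x)$. By discreteness, there is $\theta>0$ such that every other nontrivial element moves $x$ by at least $\sigma(x)+\theta$. These elements also move $x'$ by more than $\sigma(x)$, provided $d(x,x')<\theta/2$. Hence $\sigma(x')>\sigma(x)$, a contradiction. ∎

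An element $g$ *commensurates* a subgroup $N$ if $N\cap gNg^{-1}$ has finite index in both $N$ and $gNg^{-1}$. Such elements form a subgroup.

**Lemma 8.** *Suppose an admissible action has codiameter at most $D$. Let $\eta\le\varepsilon$, and suppose that $N=\Gamma_\eta$ has rank $k\ge1$ and is commensurated by all of $\Gamma$. Then $\Gamma$ has another admissible action on $X$, of codiameter at most $2D+k$, for which the corresponding subgroup $\Gamma'_\eta$ has rank less than $k$.*

*Proof. Splitting.* Take a finite-index subgroup $A\cong\mathbb Z^k$ of $N$ and an $A$-invariant $k$-flat $F$, as in (F3). For $g\in\Gamma$, the group $A\cap gAg^{-1}$ acts cocompactly on both $F$ and $gF$. So these two flats are at finite Hausdorff distance.

Hence $\Gamma$ preserves the parallel set of $F$ and permutes its slices. Every point of $X$ is within $D$ of this invariant closed convex set, so by Lemma 3 it is all of $X$. By (F4), $X=Y\times\mathbb R^k$, and we may write
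$$o=(y_0,0),\qquad g(y,v)=(g_Yy,\;Q_gv+\tau_g),\qquad Q_g\in O(k),\ \tau_g\in\mathbb R^k .$$

*The action of $N$.* Since $F$ is a slice, $A$ fixes a point of $Y$ and acts on $\mathbb R^k$ as a lattice of translations. So $N$ has a finite orbit in $Y$, and therefore fixes a point $y_1\in Y$.

For $g\in N$ and $a\in A$, the element $gag^{-1}a^{-1}$ acts on $\mathbb R^k$ as translation by $(Q_g-I)\tau_a$. Iterating and using that $N$ is nilpotent, we get $(Q_g-I)^j=0$ for some $j$. Since $Q_g$ is orthogonal, $Q_g=I$.

Thus $g\mapsto\tau_g$ is a homomorphism on $N$. Its image $\Lambda$ contains a lattice with finite index, so it is itself a lattice. Let $\lambda$ be the least number such that the vectors of $\Lambda$ of length at most $\lambda$ span $\mathbb R^k$. The generators of $N$ have $|\tau_g|\le\eta$, so $0<\lambda\le\eta<1$.

*The new action.* Define an isometric action by
$$g\star(y,v)=(g_Yy,\;Q_gv+\tau_g/\lambda).$$
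This is the conjugate of the old action by the bi-Lipschitz homeomorphism $(y,v)\mapsto(y,v/\lambda)$, which fixes $o$. So it is admissible.

*Its codiameter.* The lattice $\Lambda/\lambda$ contains $k$ independent vectors of length at most $1$, so every point of $\mathbb R^k$ is within $k/2$ of it. Given a point of $X$, some element of $\Gamma$ brings its first coordinate within $D$ of $y_1$. An element of $N$ then brings the second coordinate within $k/2$ of $0$, without changing the distance from the first coordinate to $y_1$. So every new orbit meets $B((y_1,0),D+k/2)$, and the new codiameter is at most $2D+k$.

*The rank drops.* Write $\|\cdot\|'_1$ for the maximal displacement on $B_1$ under the new action. The ball $B_1$ is invariant under $(y,v)\mapsto(y,-v)$. With $u=(Q_g-I)v$, the quantity
$$\max_\pm|\pm u+t\tau_g|^2=|u|^2+t^2|\tau_g|^2+2t\,|\langle u,\tau_g\rangle|$$
is nondecreasing in $t>0$. Comparing $t=1$ with $t=1/\lambda$ gives $\|g\|_1\le\|g\|'_1$ for all $g\in\Gamma$.

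So any $g$ with $\|g\|'_1\le\eta$ belongs to $N$, and it satisfies $|\tau_g|\le\lambda\eta<\lambda$. By the choice of $\lambda$, these vectors $\tau_g$ do not span $\mathbb R^k$. Hence $\Gamma'_\eta$ is a subgroup of infinite index in $N$, and its rank is less than $k$. ∎

## 5. Proof of Theorem A

Choose $o$ with trivial stabilizer, so that the given action is admissible. Starting from $D_0$ and $\eta_0=\varepsilon$, define
$$D_{j+1}=2D_j+P,\qquad \eta_{j+1}=\delta(3D_j,\eta_j)\le\eta_j .$$

**Claim.** *For each $j=0,\dots,P$, the group $\Gamma$ has an admissible action on $X$ of codiameter at most $D_j$ for which $\Gamma_{\eta_j}$ has rank at most $P-j$.*

For $j=0$, take the given action. Suppose we have such an action for some $j<P$, and put $N=\Gamma_{\eta_{j+1}}\le\Gamma_{\eta_j}$. If $N$ has rank less than $P-j$, the same action works for $j+1$.

Otherwise $N$ has rank $k=P-j\ge1$, and so has finite index in $\Gamma_{\eta_j}$. Let $g\in\Gamma$ satisfy $d(o,go)<3D_j$. The group $gNg^{-1}$ is generated by elements moving $go$ by at most $\eta_{j+1}$. By Lemma 2, $gNg^{-1}\cap\Gamma_{\eta_j}$ has finite index in $gNg^{-1}$, and hence so does $gNg^{-1}\cap N$. This last group therefore has rank $k$, so it has finite index in $N$ as well.

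Thus $g$ commensurates $N$. By (F5) these elements $g$ generate $\Gamma$, so all of $\Gamma$ commensurates $N$. Lemma 8 now gives the action required for $j+1$. This proves the claim.

For $j=P$, the group $\Gamma_{\eta_P}$ has rank $0$, so it is finite. Put
$$\Delta=D_P,\qquad s=\delta(\Delta,\eta_P),\qquad \ell=P^{\lceil12\Delta/s\rceil}.$$
These numbers depend only on $P$ and $D_0$. By Lemma 7, some point $x$ satisfies $d(x,gx)>s$ for all $g\neq1$. So $g\mapsto gx$ is injective with $s$-separated image.

By Lemma 1(a), the set $S=\{g:d(x,gx)<3\Delta\}$ has at most $\ell$ elements. By (F5), $\Gamma$ has a presentation with generating set $S$ and relations of the form $ab=c$. Up to renaming the generators, there are at most $\ell\,2^{\ell^3}$ such presentations. ∎

## 6. Two by-products

Neither of these is used in the proof above.

**Finite subgroups.** In the final action of Section 5, any finite subgroup of $\Gamma$ has a conjugate that fixes a point of $B(x,\Delta)$. That conjugate is contained in $S$. So every finite subgroup has order at most $\ell$. This is an explicit form of the torsion bound in [CS1].

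**An explicit Margulis lemma.** *Let $\Gamma$ be any discrete isometry group of $X$, not necessarily cocompact or nonsingular, and let $o$ be any point. Then the elements moving $o$ by at most $\delta(0,\varepsilon)$ generate a virtually nilpotent group.*

By Lemma 2, it suffices to show that $\Gamma_\varepsilon$ is virtually nilpotent. The set $W=\{w\in\Gamma_\varepsilon:\|w\|_*=0\}$ is a finite subgroup. It is normal in $\Gamma_\varepsilon$, because Proposition 5 gives $[w,g]\in W$ for each $w\in W$ and each generator $g$.

By discreteness, the positive values of $\|\cdot\|_*$ on $\Gamma$ are bounded away from $0$. The proof of Corollary 6 therefore shows that $\Gamma_\varepsilon/W$ is nilpotent. The centralizer of $W$ in $\Gamma_\varepsilon$ has finite index. It is a central extension of a nilpotent group, so it is nilpotent. ∎
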